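\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

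\numberwithin{equation}{section}

\begin{document}

\title[Sharp Riesz basis criteria]{Sharp Riesz basis criteria under local form subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study form perturbations of a positive self-adjoint operator whose matrix elements are bounded by $c\,\omega_j\omega_k$. For arbitrary simple eigenvalues and positive weights, we find the exact critical value of $c$ below which the root vectors always contain a Riesz basis. It follows that the decay condition of Mityagin and Siegl is necessary if all $c$ are admitted, and that the best constant in their smallness condition is $3/4$. If parentheses are allowed, the decay condition can be omitted altogether, provided that the eigenvalue counting function satisfies $\int^\infty \frac{\log\log N(t)}{t\log N(t)}\,\dd t=\infty$. This growth condition is sharp as well.
\end{abstract}

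\maketitle

\section{Introduction}
\label{sec:intro}

Consider a self-adjoint operator $A$ in a separable Hilbert space $\cH$ of the form
\begin{equation}\label{A.def}
A=\sum_{j=1}^\infty \mu_jE_j,\qquad 0<\mu_1<\mu_2<\dots,\quad \mu_j\to\infty,
\end{equation}
where $E_j\neq0$ are its eigenprojections and $\sum_jE_j=I$. When the eigenvalues are simple, $\psi_j$ denotes a unit vector in the range of $E_j$. Fix weights $\omega_j\geq0$ with
\begin{equation}\label{om.l1}
\sum_{j=1}^\infty\frac{\omega_j^2}{\mu_j}<\infty.
\end{equation}
A bounded sesquilinear form $v$ on $\Dom(A^{1/2})$ is \emph{locally subordinated} if
\begin{equation}\label{loc.sub}
|v(E_jf,E_kg)|\leq c\,\omega_j\omega_k\|E_jf\|\|E_kg\|,\qquad j,k\in\N,\quad f,g\in\cH.
\end{equation}
We write $\|v\|_\omega$ for the least such $c\geq 0$. The question is whether the root vectors of the form sum $T$ of $A$ and $v$ contain a Riesz basis.

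For the classical theory, which compares a power-type subordination with the distribution of the eigenvalues, we refer to \cite{Kato,Markus,Agr}. Local subordination was developed by Adduci and Mityagin \cite{AM1,AM2} and by Shkalikov \cite{Sh10,Sh16}. Its form version, with power-like weights, is due to Mityagin and Siegl \cite{MS16,MS19}. In \cite[Thm.~3.4]{MS} the same authors treated general weights. They obtained a Riesz basis when the eigenvalues are simple, $A^{-1}$ lies in a Schatten class and
\begin{equation}\label{G.cond}
\cG(n):=\sum_{j\neq n}\frac{\omega_j^2}{|\mu_n-\mu_j|}+\frac{\omega_n^2}{r_n}\to0,\qquad n\to\infty,
\end{equation}
where $r_n=\frac12\dist(\mu_n,\sigma(A)\setminus\{\mu_n\})$. They also observed that, for $\|v\|_\omega\leq1$, it is enough for $\cG(n)$ to be eventually below a sufficiently small constant. The strongest result of this kind known to us is their recent \cite{MS26}, which keeps \eqref{G.cond}, removes the Schatten class assumption and admits arbitrary multiplicities.

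Two questions remain: what is the exact condition behind \eqref{G.cond}, and what survives without any such condition? We answer the first in terms of
\begin{equation}\label{U.def}
U(z):=\sum_{j=1}^\infty\frac{\omega_j^2}{|z-\mu_j|},\qquad
\theta:=\limsup_{n\to\infty}\ \inf_{\mu_n<x<\mu_{n+1}}U(x)\in[0,\infty].
\end{equation}
The Riesz property holds whenever $\|v\|_\omega<1/\theta$, with any multiplicities. For \emph{every} $A$ with simple eigenvalues and \emph{every} choice of positive weights, the bound $1/\theta$ cannot be increased (Theorem~\ref{thm:main}). Condition \eqref{G.cond} turns out to be the case $\theta=0$. The sufficiency comes from a more general fact: vertical lines through any points $x_n\to\infty$ with $\|v\|_\omega\sup_nU(x_n)<1$ cut the spectrum of $T$ into parts whose projections have the Riesz property (Theorem~\ref{thm:cuts}).

As for the second question, let the eigenvalues be simple and let $N(t)$ be the number of $\mu_j\leq t$. We prove that \eqref{om.l1} alone yields a Riesz basis with parentheses if
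\[
\int^\infty\frac{\log\log N(t)}{\log N(t)}\,\frac{\dd t}{t}=\infty,
\]
and that no weaker restriction on the growth of $N$ suffices (Theorem~\ref{thm:par}). In particular, if \eqref{G.cond} is deleted from the hypotheses of \cite[Thm.~3.4]{MS}, a Riesz basis with parentheses still exists.

From \cite{MS} we take the resolvent estimate in terms of $U$, the sorting of the perturbation series by the indices enclosed by the contour, and the Schur test with the weight $\{\omega_j\}$. As in \cite{MoSh,MS26}, completeness is derived from the convergence of partial sums of projections. What allows us to reach the sharp constant is Lemma~\ref{lem:int}, which bounds each term of the series with no loss depending on its order. In Theorem~\ref{thm:par} the function $U$ may tend to infinity on the real axis, so that this approach is unavailable. We replace it by an approximate triangular factorization, in the spirit of \cite{GK2}, whose error is controlled on average by the maximal Hilbert transform.

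Section~\ref{sec:prelim} contains the known facts that we use. The results are stated in Section~\ref{sec:results}. Their positive parts are proved in Section~\ref{sec:proofs}, and the constructions showing sharpness occupy Section~\ref{sec:ex}.

\section{Preliminaries}
\label{sec:prelim}

Bounded projections $P_n$, $n\in\N$, are \emph{disjoint} if $P_nP_m=0$ for $n\neq m$, and \emph{complete} if their ranges span a dense subspace. We use the following test; see \cite[Chap.~6]{GK}, \cite[Thm.~A]{MoSh} or \cite[Thm.~2.3]{MS}.

\begin{theorem}\label{thm:test}
Let $\{P_n\}$ be disjoint and complete, and let $\sum_n|\langle P_nf,f\rangle|<\infty$ for all $f\in\cH$. Then there is a bounded and boundedly invertible $W$ such that all the projections $WP_nW^{-1}$ are orthogonal.
\end{theorem}

We say that $T$ has a \emph{basis with parentheses of root vectors} if there are finite-dimensional subspaces $\cH_n$, each spanned by root vectors of $T$, such that every $f\in\cH$ has a unique convergent expansion $f=\sum_nf_n$ with $f_n\in\cH_n$. It is a \emph{Riesz} basis with parentheses if an isomorphism of $\cH$ makes the $\cH_n$ mutually orthogonal.

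For a finite complex measure $\sigma$ on $\R$, with total variation $\|\sigma\|$, put
\[
M\sigma(x)=\sup_{r>0}\frac{|\sigma|([x-r,x+r])}{r},\qquad
H^*\sigma(x)=\sup_{r>0}\Big|\int_{|x-s|>r}\frac{\dd\sigma(s)}{x-s}\Big|.
\]
The classical weak type inequalities state that, with an absolute constant $C$,
\begin{equation}\label{weak}
|\{M\sigma>\la\}|+|\{H^*\sigma>\la\}|\leq C\|\sigma\|/\la,\qquad\la>0;
\end{equation}
see \cite[Chaps.~I, II]{Stein} for functions and \cite[Chap.~2]{Tolsa} for measures.

\section{Results}
\label{sec:results}

Conditions \eqref{A.def}, \eqref{om.l1} and $\|v\|_\omega<\infty$ are assumed from now on. Replacing $\omega_j^2$ by $c\,\omega_j^2$ multiplies $U$ and $\theta$ by $c$ and divides $\|v\|_\omega$ by $c$. We may therefore normalize to $\|v\|_\omega\leq1$ when convenient.

\subsection{The operator $T$ and its spectral projections}
\label{ssec:T}

The following facts are from \cite[Sec.~3.1]{MS} and \cite[Sec.~2.1]{MS26}. Matrix elements satisfying \eqref{loc.sub} determine a bounded form $v$ on $\Dom(A^{1/2})$, with relative bound zero. The form $\langle A^{1/2}\cdot,A^{1/2}\cdot\rangle+v$ defines an m-sectorial operator $T$, whose resolvent is compact if that of $A$ is. For $z\in\rho(A)$, define $K(z)$ and $B(z)$ by
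\[
K(z)=\sum_j(z-\mu_j)^{-\frac12}E_j,\qquad \langle B(z)f,g\rangle=v(K(z)f,K(z)^*g).
\]
Then $\|B(z)\|\leq\|v\|_\omega U(z)$. If $I-B(z)$ is invertible, then $z\in\rho(T)$ and
\begin{equation}\label{res}
(z-T)^{-1}=K(z)(I-B(z))^{-1}K(z).
\end{equation}

Call $x\in\R\setminus\sigma(A)$ a \emph{cut} if $x+\ii\R\subset\rho(T)$. Since $U(x+\ii y)\leq U(x)$, every $x\in\R\setminus\sigma(A)$ with $\|v\|_\omega U(x)<1$ is a cut. If $z\to\infty$ in a half-plane $\Re z\leq x$, then $U(z)\to0$ by dominated convergence and $\|K(z)\|^2=O(1/|z|)$. Thus the spectrum of $T$ in this half-plane is bounded, and there
\[
\Delta(z):=(z-T)^{-1}-(z-A)^{-1}=o(1/|z|)
\]
in norm. For a cut $x$, let $Q(x)$ and $Q^0(x)$ be the Riesz projections of $T$ and $A$ for the spectrum in $\Re z<x$. Integration around large half-discs gives
\begin{equation}\label{D.def}
D(x):=Q(x)-Q^0(x)=\frac1{2\pi}\lim_{Y\to\infty}\int_{-Y}^Y\Delta(x+\ii y)\,\dd y.
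\end{equation}

A sequence of cuts $x_1<x_2<\dots$, $x_n\to\infty$, determines the disjoint projections
\[
P_1=Q(x_1),\qquad P_n=Q(x_n)-Q(x_{n-1}),\quad n\geq2,
\]
and likewise $P_n^0$ for $A$. We say that these cuts have the \emph{Riesz property} if
\begin{equation}\label{Riesz}
P_n=W^{-1}P_n^0W,\qquad n\in\N,
\end{equation}
for some bounded and boundedly invertible $W$. To prove \eqref{Riesz}, it is enough to check that
\begin{equation}\label{check}
\begin{gathered}
\sum_n|\langle(P_n-P_n^0)f,f\rangle|<\infty\quad\text{for all }f\in\cH,\\
D(x_n)\to0\ \text{weakly},\qquad \Rank P_n=\Rank P_n^0\quad\text{for all }n.
\end{gathered}
\end{equation}
Indeed, the second condition means that $P_1+\dots+P_n\to I$ weakly, so the system is complete and Theorem~\ref{thm:test} applies. By the third condition, the resulting orthogonal system is unitarily equivalent to $\{P_n^0\}$.

\subsection{Main result (the exact threshold)}

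\begin{theorem}\label{thm:cuts}
Let $\|v\|_\omega\leq1$, and let $x_1<x_2<\dots$, $x_n\to\infty$, be points of $\R\setminus\sigma(A)$ with $q:=\sup_nU(x_n)<1$. Then they are cuts with the Riesz property, and
\begin{equation}\label{main.est}
\sum_{n=1}^\infty|\langle(P_n-P_n^0)f,g\rangle|\leq\frac{54\,q}{(1-q)^2}\|f\|\|g\|,\qquad f,g\in\cH.
\end{equation}
\end{theorem}

There is no restriction here on the multiplicities, or on the number of eigenvalues between consecutive cuts. In the next statement, $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{thm:main}
Let $\theta$ be as in \eqref{U.def}.
\begin{enumerate}[\upshape (i)]
\item If $\|v\|_\omega<1/\theta$, then for some $N_0$ there are cuts, one in each gap $(\mu_n,\mu_{n+1})$ with $n\geq N_0$, which have the Riesz property. If the $\mu_j$ are simple, then all but finitely many eigenvalues of $T$ are algebraically simple and $T$ has a Riesz basis of root vectors.
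\item Let the $\mu_j$ be simple, let all $\omega_j>0$ and let $c>1/\theta$. Then there is a form $v$ of rank one with $\|v\|_\omega\leq c$ such that $T$ has no Schauder basis of root vectors.
\end{enumerate}
In particular, for simple $\mu_j$ and positive $\omega_j$, the operator $T$ has a Riesz basis of root vectors for every $v$ with $\|v\|_\omega<1$ if and only if $\theta\leq1$.
\end{theorem}

Positivity of the weights in (ii) is only a normalization: the vectors $\psi_j$ with $\omega_j=0$ span a reducing subspace on which $T=A$, and this subspace can be removed first. At $\|v\|_\omega=1/\theta$ the theorem makes no claim; Example~\ref{ex:34} shows that (i) can fail there.

\begin{corollary}\label{cor:G}
The number $\gamma:=\limsup_{n}\cG(n)$ satisfies $\frac14\gamma\leq\theta\leq\frac43\gamma$. Moreover:
\begin{enumerate}[\upshape (i)]
\item If $\|v\|_\omega\leq1$ and $\gamma<3/4$, the conclusions of Theorem~\ref{thm:main}(i) hold. They can fail for $\gamma=3/4$.
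\item For simple $\mu_j$ and positive $\omega_j$, condition \eqref{G.cond} is necessary and sufficient for $T$ to have a Riesz basis of root vectors whenever $\|v\|_\omega<\infty$.
\end{enumerate}
\end{corollary}

\subsection{Bases with parentheses under the summability condition alone}

Recall that $N(t)=\#\{j:\mu_j\leq t\}$. The function
\[
\phi(s):=\frac{\log\log s}{\log s},\qquad s\geq16,
\]
is decreasing and smaller than $1/e$.

\begin{theorem}\label{thm:par}
Let $\cN:[1,\infty)\to[16,\infty)$ be non-decreasing and unbounded.
\begin{enumerate}[\upshape (i)]
\item Suppose that
\begin{equation}\label{growth}
\int_1^\infty\phi(\cN(t))\,\frac{\dd t}t=\infty.
\end{equation}
Let the $\mu_j$ be simple and let $N(t)\leq\cN(t)$ for large $t$. Then, for all weights satisfying \eqref{om.l1} and all $v$ with $\|v\|_\omega<\infty$, there are cuts with the Riesz property and with $\sum_n\|P_n-P_n^0\|<\infty$. In particular, $T$ has a Riesz basis with parentheses of root vectors.
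\item Suppose that \eqref{growth} fails. Then there are an operator $A$ with simple eigenvalues and $N(t)\leq\cN(t)$ for large $t$, weights satisfying \eqref{om.l1}, and a form with $\|v\|_\omega\leq1$, such that $T$ has no basis with parentheses of root vectors.
\end{enumerate}
\end{theorem}

For instance, if $\cN(t)=t^{(\log\log t)^a}$ for large $t$, with $a\geq0$, then \eqref{growth} holds exactly when $a\leq2$. If $A^{-1}$ is in a Schatten class, then $N$ grows at most like a power, so (i) applies.

\section{Proofs}
\label{sec:proofs}

When a real point $x$ is understood, we write $d_j=|x-\mu_j|$.

\subsection{Proof of Theorem~\ref{thm:cuts}}

\begin{lemma}\label{lem:int}
Let $p\geq2$ and $a_1,\dots,a_p\in\R\setminus\{0\}$. Then
\[
\bigg|\frac1{2\pi}\int_\R\frac{\dd y}{(a_1+\ii y)\cdots(a_p+\ii y)}\bigg|\leq\frac{\min_m|a_m|}{|a_1\cdots a_p|}.
\]
\end{lemma}

\begin{proof}
Let $e_a(\tau)=|a|e^{-a\tau}$ if $a\tau>0$, and $e_a(\tau)=0$ otherwise. Then $\|e_a\|_{L^1}=1$, $\|e_a\|_{L^\infty}=|a|$ and $\int e_a(\tau)e^{-\ii y\tau}\dd\tau=a/(a+\ii y)$. The convolution $e_{a_1}*\dots*e_{a_p}$ is continuous and bounded by each $|a_m|$. By Fourier inversion, its value at $0$ is $a_1\cdots a_p$ times the expression to be estimated.
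\end{proof}

Under the assumptions of Theorem~\ref{thm:cuts}, define the symmetric matrices
\[
\kappa_{jk}:=\sup_n\frac1{\max\{|x_n-\mu_j|,|x_n-\mu_k|\}},\qquad \cM_{jk}:=\omega_j\omega_k\kappa_{jk}.
\]

\begin{lemma}\label{lem:schur}
We have $\sum_k\kappa_{jk}\omega_k^2\leq3q$ for all $j$, and $\|\cM\|\leq3q$ in $\ell^2(\N)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a point of $\{x_n\}$ nearest to $\mu_j$. For all $n$ and $k$,
\[
|\xi-\mu_k|\leq|\xi-\mu_j|+|\mu_j-x_n|+|x_n-\mu_k|\leq3\max\{|x_n-\mu_j|,|x_n-\mu_k|\}.
\]
Hence $\sum_k\kappa_{jk}\omega_k^2\leq3U(\xi)\leq3q$, and so $\sum_k\cM_{jk}\omega_k\leq3q\,\omega_j$. The rows and columns with zero weight vanish, and the Schur test applies to the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Define $V_{kj}$ by $\langle V_{kj}f,g\rangle=v(E_jf,E_kg)$, so that $\|V_{kj}\|\leq\omega_j\omega_k$. Fix $j$ and $k$. For a path $\mathbf l=(l_0,\dots,l_{s+1})$ with $s\geq0$, $l_0=j$ and $l_{s+1}=k$, put
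\[
V_{\mathbf l}=V_{l_{s+1}l_s}\cdots V_{l_1l_0},\qquad
I_{\mathbf l}(x)=\frac1{2\pi}\int_\R\prod_{m=0}^{s+1}\frac1{x+\ii y-\mu_{l_m}}\,\dd y.
\]
For $x\in\{x_n\}$, the Neumann series in \eqref{res} and formula \eqref{D.def} give
\begin{equation}\label{paths}
E_kD(x)E_j=\sum_{\mathbf l}I_{\mathbf l}(x)V_{\mathbf l}.
\end{equation}
Termwise integration is justified because, at $z=x+\ii y$, the norms of the integrands add up to at most $(1-q)^{-1}\omega_j\omega_k|z-\mu_j|^{-1}|z-\mu_k|^{-1}$. We apply Lemma~\ref{lem:int} and bound the minimum by $\min\{d_j,d_k\}$. Each interior index then contributes a factor $U(x)\leq q$, whence
\begin{equation}\label{end}
\sum_{\mathbf l}|I_{\mathbf l}(x)|\|V_{\mathbf l}\|\leq\frac1{1-q}\,\frac{\omega_j\omega_k}{\max\{d_j,d_k\}}\leq\frac{\cM_{jk}}{1-q}.
\end{equation}

Set $x_0=-\infty$ and $I_{\mathbf l}(x_0)=0$. By the residue theorem, $I_{\mathbf l}(x_n)=I_{\mathbf l}(x_{n-1})$ unless some $\mu_{l_m}$ lies in $(x_{n-1},x_n)$. Let $X(l)$ consist of the finite endpoints, at most two, of the interval $(x_{n-1},x_n)$ containing $\mu_l$. Then \eqref{paths} yields
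\begin{equation}\label{marked}
\sum_n\|E_k(P_n-P_n^0)E_j\|\leq\sum_{\mathbf l}\sum_{m=0}^{s+1}\sum_{x\in X(l_m)}|I_{\mathbf l}(x)|\|V_{\mathbf l}\|.
\end{equation}
By \eqref{end}, the terms with $m=0$ or $m=s+1$ contribute at most $4\cM_{jk}/(1-q)$.

Now fix $s\geq1$, a position $1\leq m\leq s$, the index $l=l_m$ and a point $x\in X(l)$. By Lemma~\ref{lem:int}, the sum over the other $s-1$ interior indices is at most
\[
q^{s-1}\omega_j\omega_l^2\omega_k\frac{\min\{d_j,d_l,d_k\}}{d_jd_ld_k}
\leq q^{s-1}\omega_j\omega_l^2\omega_k\big(\kappa_{jl}\kappa_{lk}+\kappa_{jk}\kappa_{jl}+\kappa_{jk}\kappa_{kl}\big).
\]
The three summands cover the cases in which the minimum is $d_l$, $d_j$ and $d_k$, respectively. The right-hand side does not depend on $x$. By Lemma~\ref{lem:schur}, its sum over $l$ is at most $q^{s-1}(\cM^2+6q\cM)_{jk}$. There are $s$ positions and at most two points $x$ for each $l$. Thus \eqref{marked} is bounded by the $(j,k)$ entry of
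\[
\frac4{1-q}\,\cM+\frac2{(1-q)^2}\,(\cM^2+6q\cM).
\]
The norm of this matrix is at most $(12q(1-q)+54q^2)/(1-q)^2\leq54q/(1-q)^2$. Pairing it with the sequences $\{\|E_jf\|\}$ and $\{\|E_kg\|\}$ proves \eqref{main.est}.

By \eqref{main.est}, the operators $D(x_n)$ are uniformly bounded. By the first inequality in \eqref{end}, $E_kD(x_n)E_j\to0$ for all $j,k$. Hence $D(x_n)\to0$ weakly. Finally, replace $v$ by $\tau v$, $0\leq\tau\leq1$. The projection $P_n$ is the integral of \eqref{res} over a fixed rectangle on which $\sup U<1$. It is therefore norm continuous in $\tau$, and its rank is constant. This verifies \eqref{check}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:G}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
After rescaling the weights, $\|v\|_\omega\leq1$ and $\theta<1$. Every gap $(\mu_n,\mu_{n+1})$ with $n\geq N_0$, for a suitable $N_0$, contains a point where $U\leq(1+\theta)/2$. Apply Theorem~\ref{thm:cuts} to these points. If the $\mu_j$ are simple, then $P_1$ has rank $N_0$ and the other projections have rank one. A Jordan basis of the range of $P_1$, together with the eigenvectors $W^{-1}\psi_n$, $n>N_0$, is a Riesz basis.
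\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:G}]
Let $x$ be the midpoint and $h$ the length of $(\mu_n,\mu_{n+1})$. We compare the coefficients of $\omega_j^2$ in $U(x)$ and in $\frac12(\cG(n)+\cG(n+1))$. For $j\neq n,n+1$, the first is at most the second by convexity. For $j=n,n+1$, the first is $2/h$ and the second is at least $3/(2h)$. Hence $\theta\leq\frac43\gamma$.

If $\mu_{n-1}<x<\mu_n<x'<\mu_{n+1}$, a termwise comparison gives $\cG(n)\leq2U(x)+2U(x')$. Hence $\gamma\leq4\theta$. The other claims follow from Theorem~\ref{thm:main} and Example~\ref{ex:34}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:par}(i)}

We may assume that $\|v\|_\omega\leq1$ and that the weights are not all zero. Write $v(\psi_j,\psi_k)=\zeta_{jk}\omega_j\omega_k$ with $|\zeta_{jk}|\leq1$. The letter $C$ stands for absolute constants, which may change from line to line. For $t\geq1$ put
\[
\eps=\sum_j\frac{t\,\omega_j^2}{(t+\mu_j)^2},\qquad
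\varrho=2\sum_{\mu_j>4t}\frac{\omega_j^2}{\mu_j},\qquad
L=\log\cN(4t),\qquad \La=1+\eps L.
\]
We have $\int_1^\infty\eps\,\dd t/t\leq\sum_j\omega_j^2/\mu_j<\infty$. Comparing with \eqref{growth}, we find a sequence $t\to\infty$ along which $\eps L/\log L\to0$. Along it $\La=o(\log L)$ and $\eps\leq\La/L$, so
\begin{equation}\label{small}
\varrho\to0\qquad\text{and}\qquad\eps e^{b\La}\to0\quad\text{for every fixed }b>0.
\end{equation}
In what follows, $t$ is a sufficiently large member of this sequence. We shall find a cut $x\in[t,2t]$ with $\|D(x)\|=o(1)$.

Let $J=\{j:\mu_j\leq4t\}$ and $\nu=\sum_{j\in J}\omega_j^2\delta_{\mu_j}$. Then $\#J\leq e^L$. For $x\in[t,2t]$, put $u_j=\omega_j^2/d_j$. If $j\notin J$, then $d_j\geq\mu_j/2\geq\frac25(t+\mu_j)$. Therefore
\begin{equation}\label{far}
\nu(\R)\leq25\eps t,\qquad\sum_{j\notin J}u_j\leq\varrho,\qquad t\sum_{j\notin J}\frac{\omega_j^2}{d_j^2}\leq7\eps.
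\end{equation}
There is a measurable set $G\subset[t,2t]$ with $|G|\geq t/2$ such that, for $x\in G$, the numbers $d_j$, $j\in J$, are distinct and
\begin{equation}\label{good}
\min_jd_j\geq\tfrac18te^{-L},\qquad\nu([x-r,x+r])\leq C\eps r\quad\text{for all }r>0.
\end{equation}
Indeed, distinctness excludes finitely many points. Each condition in \eqref{good} excludes a set of measure at most $t/4$, the second one by \eqref{weak}.

Let $\cR$ be the set of the numbers $4t\,2^{-m}$, $m\geq0$, which are at least $te^{-L}/8$. It has at most $CL$ elements. For $x\in G$ and $j\in J$, we have $r/2<d_j\leq r$ for some $r\in\cR$. Summing over these ranges, we get
\begin{equation}\label{U.good}
u_j\leq C\eps\quad(j\in J),\qquad U(x)\leq\varrho+C\eps L\leq C\La,\qquad x\in G.
\end{equation}

For $x\in G$, assign to each index a level: $\ell_j=d_j$ if $j\in J$, and $\ell_j=\infty$ otherwise. For $z\in x+\ii\R$, the entries $b_{jk}=\langle B(z)\psi_j,\psi_k\rangle$ satisfy $|b_{jk}|\leq(u_ju_k)^{1/2}$. Split $B(z)=B_-+B_+$, where $B_-$ retains the entries with $\ell_k<\ell_j$ and $B_+$ those with $\ell_k\geq\ell_j$. Then
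\begin{equation}\label{fact}
I-B(z)=(I-B_+)(I-B_-)-B_+B_-.
\end{equation}

\begin{lemma}\label{lem:triang}
For $x\in G$ and $z\in x+\ii\R$, the operators $I-B_\pm$ are invertible and $\|(I-B_\pm)^{-1}\|\leq e^{C\La}$.
\end{lemma}

\begin{proof}
The $(j,k)$ entry of $\sum_{s\geq1}B_\pm^s$ is a sum over paths from $j$ to $k$ with monotone levels. The interior indices of such a path form a word in $\N\setminus J$ and a monotone word in $J$. The latter is determined by how often each index occurs. Hence the absolute values of the terms add up to at most
\[
(u_ju_k)^{\frac12}\,\frac1{1-\varrho}\prod_{l\in J}\frac1{1-u_l}\leq2e^{2U(x)}(u_ju_k)^{\frac12},
\]
because $\varrho\leq1/2$ and $u_l\leq1/2$ for large $t$. So the series converges in the Hilbert--Schmidt norm, and its sum has norm at most $2U(x)e^{2U(x)}$. Now use \eqref{U.good}.
\end{proof}

\begin{lemma}\label{lem:error}
There is $x\in G$ such that $\|B_+B_-\|^2\leq C\eps\La^3$ for all $z\in x+\ii\R$.
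\end{lemma}

\begin{proof}
Estimating the Hilbert--Schmidt norm, we have
\[
\|B_+B_-\|^2\leq S(x):=\sum_{j,k}u_ju_kh_{jk}(x)^2,\qquad
h_{jk}(x):=\sup_{y\in\R}\bigg|\sum_{\substack{l:\ \ell_l<\ell_j\\ \ell_l\leq\ell_k}}\frac{\zeta_{jl}\zeta_{lk}\omega_l^2}{x+\ii y-\mu_l}\bigg|.
\]
Since $|G|\geq t/2$, it suffices to prove that $\int_GS\,\dd x\leq C\eps\La^3t$.

We first fix $j,k$ and estimate $h_{jk}$ on $G$. The measure $\sigma=\sum_{l\in J}\zeta_{jl}\zeta_{lk}\omega_l^2\delta_{\mu_l}$ does not depend on $x$, and $|\sigma|\leq\nu$. The sum in $h_{jk}(x)$ runs over a set of the form $\{l\in J:d_l\leq R\}$. By \eqref{good}, its terms with $d_l\leq|y|$ contribute at most $C\eps$. In the other terms we replace $x+\ii y$ by $x$. By \eqref{good} and a dyadic decomposition, the error is at most
\[
|y|\sum_{l\in J,\ d_l>|y|}\frac{\omega_l^2}{d_l^2}\leq C\eps.
\]
What remains is a difference of two truncated Hilbert transforms. Hence
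\begin{equation}\label{h.est}
h_{jk}(x)\leq2H^*\sigma'(x)+C\eps,\qquad h_{jk}(x)\leq U(x)\leq C\La,
\end{equation}
where $\sigma'$ is the restriction of $\sigma$ to any interval that contains all the $\mu_l$ occurring in the sum.

For $j\in J$ and $r\in\cR$, let $G_{j,r}=\{x\in G:r/2<d_j\leq r\}$, and suppose that this set is non-empty. On $G_{j,r}$ we can use the interval $[\mu_j-2r,\mu_j+2r]$ in \eqref{h.est}, both for $h_{jk}$ and for $h_{kj}$. By \eqref{good}, its $\nu$-measure is at most $C\eps r$. Since $|G_{j,r}|\leq r$, \eqref{weak} and \eqref{h.est} give
\[
|\{x\in G_{j,r}:h_{jk}(x)>\la\}|\leq C\eps r/\la,\qquad\la>0,
\]
and the same for $h_{kj}$. We multiply by $2\la$ and integrate over $0<\la<C\La$. This proves the first of the inequalities
\begin{equation}\label{h.L2}
\int_{G_{j,r}}(h_{jk}^2+h_{kj}^2)\,\dd x\leq C\eps\La r,\qquad\int_Gh_{jk}^2\,\dd x\leq C\eps\La t.
\end{equation}
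The second one holds for all $j,k$, and follows in the same way with $\sigma'=\sigma$.

We now sum over $j,k$. Since $u_j\leq2\omega_j^2/\mu_j$ for $j\notin J$, the pairs with $j,k\notin J$ contribute at most $C\varrho^2\eps\La t$ to $\int_GS\,\dd x$. The rest of $S(x)$ is at most
\begin{equation}\label{rest}
\sum_{j\in J}\ \sum_{k:\ \ell_k\geq\ell_j}u_ju_k(h_{jk}^2+h_{kj}^2).
\end{equation}
In this sum $d_j\leq2d_k$; for $k\notin J$ this follows from $d_j\leq3t$ and $d_k\geq2t$. Fix a point $x_{j,r}$ in each non-empty $G_{j,r}$. For $x\in G_{j,r}$ and $\ell_k\geq\ell_j$, we have $|x_{j,r}-\mu_k|\leq d_k+2r\leq9d_k$, and so
\[
u_ju_k\leq\frac{18\,\omega_j^2}{r}\,\frac{\omega_k^2}{|x_{j,r}-\mu_k|}.
\]
By \eqref{h.L2}, \eqref{U.good} and \eqref{far}, the integral of \eqref{rest} over $G$ is therefore at most
\[
C\eps\La\sum_{j\in J}\ \sum_{r:\ G_{j,r}\neq\emptyset}\omega_j^2\,U(x_{j,r})\leq C\eps\La^2L\,\nu(\R)\leq C\eps\La^3t.\qedhere
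\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}(i)]
Take $x$ from Lemma~\ref{lem:error}. By \eqref{fact}, Lemma~\ref{lem:triang} and \eqref{small}, the operator $I-B(z)$ is invertible for all $z=x+\ii y$, and $\|(I-B(z))^{-1}\|\leq e^{C\La}$. In particular, $x$ is a cut.

For $f=\sum_jf_j\psi_j$, put $\Phi_f(y)=\sum_j\omega_j|f_j|/|z-\mu_j|$. Omitting the argument $z$, we have
\[
|\langle KBKf,g\rangle|\leq\Phi_f\Phi_g,\qquad\|BKf\|\leq U(z)^{\frac12}\Phi_f,\qquad\|B^*K^*g\|\leq U(z)^{\frac12}\Phi_g.
\]
Since $\Delta=KBK+KB(I-B)^{-1}BK$, it follows that
\begin{equation}\label{Delta.est}
|\langle\Delta(z)f,g\rangle|\leq\big(1+U(z)\|(I-B(z))^{-1}\|\big)\Phi_f(y)\Phi_g(y).
\end{equation}
The factor in parentheses is at most $e^{C\La}$ for all $y$. For $|y|\geq t$ it is at most $2$, because then $U(z)\leq25\eps+\varrho\leq1/2$.

Write $\Phi_f=\Phi'+\Phi''$, the sums over $J$ and over its complement. The Cauchy--Schwarz inequality gives
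\[
\Phi'(y)^2\leq\sum_{j\in J}\frac{\omega_j^2}{d_j^{1/2}|z-\mu_j|}\sum_{j\in J}\frac{d_j^{1/2}|f_j|^2}{|z-\mu_j|}
\leq C\eps\sum_{j\in J}\frac{d_j^{1/2}|f_j|^2}{|y|^{1/2}(d_j^2+y^2)^{1/2}}.
\]
Here we used that, by \eqref{good}, the indices with $r/2<d_j\leq r$ contribute at most $C\eps r^{1/2}/\max\{r,|y|\}$ to the first sum. Integrating, we get $\int_\R(\Phi')^2\dd y\leq C\eps\|f\|^2$. Next, \eqref{far} and the Cauchy--Schwarz inequality give
\[
\int_{-t}^t(\Phi'')^2\,\dd y\leq14\eps\|f\|^2,\qquad
\int_\R(\Phi'')^2\,\dd y\leq\varrho\int_\R\sum_j\frac{d_j|f_j|^2}{d_j^2+y^2}\,\dd y=\pi\varrho\|f\|^2.
\]
We insert \eqref{Delta.est} into \eqref{D.def} and treat $|y|\leq t$ and $|y|>t$ separately. The result is
\[
\|D(x)\|\leq C(\eps e^{C\La}+\varrho),
\]
which tends to zero by \eqref{small}.

We can thus choose increasing cuts $x_n\to\infty$ with $\|D(x_n)\|\leq2^{-n-1}$. Then the norms $\|P_n-P_n^0\|$ are summable. Each of them is less than $1$, so the ranks of $P_n$ and $P_n^0$ agree. Hence \eqref{check} holds.
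\end{proof}

\begin{remark}
The derivation of \eqref{U.good} does not involve the multiplicities. If $\int^\infty\dd t/(t\log\cN(t))=\infty$, then $\eps L\to0$ along a sequence, so $\liminf_{x\to\infty}U(x)=0$. Under this stronger condition, Theorem~\ref{thm:cuts} provides cuts with the Riesz property for arbitrary multiplicities, with $N$ counting the distinct eigenvalues.
\end{remark}

\section{Sharpness and examples}
\label{sec:ex}

In this section the $\mu_j$ are simple and $f_j=\langle f,\psi_j\rangle$. The Riesz projection $P_\la$ of an algebraically simple eigenvalue of $T$ annihilates the root vectors of all other eigenvalues. It is therefore a coordinate projection of any Schauder basis of root vectors. If the norms of such $P_\la$ are unbounded, no such basis exists.

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

After rescaling, $c=1$ and $\theta>1$. Given real numbers $c_j$ with $|c_j|\leq\omega_j^2$, set $\alpha_j=|c_j|^{1/2}$, $\beta_j=\alpha_j\sgn c_j$ and
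\[
v(f,g)=\Big(\sum_j\alpha_jf_j\Big)\Big(\sum_k\beta_k\overline{g_k}\Big),\qquad F(z)=\sum_j\frac{c_j}{z-\mu_j}.
\]
Then $\|v\|_\omega\leq1$, and \eqref{res} becomes the usual rank one formula
\[
\Delta(z)f=\frac1{1-F(z)}\Big(\sum_j\frac{\alpha_jf_j}{z-\mu_j}\Big)\sum_k\frac{\beta_k}{z-\mu_k}\psi_k.
\]
Taking the residue, we see that a simple zero $\la\in\rho(A)$ of $1-F$ is an algebraically simple eigenvalue of $T$, with
\begin{equation}\label{P.norm}
\|P_\la\|=\frac1{|F'(\la)|}\sum_j\frac{|c_j|}{|\la-\mu_j|^2}.
\end{equation}
We choose the $c_j$ in consecutive finite groups. The $m$-th group will produce an eigenvalue with $\|P_\la\|>m$, whatever the later choices are.

Suppose that $c_1,\dots,c_p$ have been chosen, and let $F_0(z)=\sum_{j\leq p}c_j/(z-\mu_j)$. Both $F_0(x)$ and the sum of the first $p$ terms of $U(x)$ tend to $0$ as $x\to\infty$. Since $\theta>1$, we can choose $n>p$, and then $p'>n$, so that
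\[
0<1-F_0(x)<U_1(x):=\sum_{p<j\leq p'}\frac{\omega_j^2}{|x-\mu_j|},\qquad\mu_n<x<\mu_{n+1}.
\]
On this gap, $\tau=(1-F_0)/U_1$ is a rational function with values in $(0,1)$. It tends to $0$ at both endpoints, because $\omega_n,\omega_{n+1}>0$. So it is not constant and has a maximum at an interior point $\xi_0$. For $\xi\neq\xi_0$ close to $\xi_0$, put
\[
c_j=\tau(\xi)\,\omega_j^2\sgn(\xi-\mu_j)\quad(p<j\leq p'),\qquad F_1(z)=\sum_{j\leq p'}\frac{c_j}{z-\mu_j}.
\]
On the gap we have $1-F_1=(\tau-\tau(\xi))U_1$. Thus $F_1(\xi)=1$, and $F_1'(\xi)=-\tau'(\xi)U_1(\xi)$ is non-zero and tends to $0$ as $\xi\to\xi_0$. Fix $\xi$ such that
\begin{equation}\label{large}
\frac{|c_n|}{|F_1'(\xi)|\,|\xi-\mu_n|^2}>m.
\end{equation}

Take a closed disc in $\rho(A)$ centred at $\xi$. By Rouch\'e's theorem and Cauchy's estimates, there is $\eta>0$ with the following property. If $F$ is analytic and $|F-F_1|<\eta$ on the disc, then $1-F$ has a simple zero $\la$ in it, and \eqref{large} holds with $F,\la$ in place of $F_1,\xi$. Choose $p''>p'$ such that $\sum_{j>p''}\omega_j^2/|z-\mu_j|<\eta$ on the disc, and set $c_j=0$ for $p'<j\leq p''$. This completes the $m$-th group.

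By \eqref{P.norm}, the resulting operator $T$ has algebraically simple eigenvalues whose projections have unbounded norms. \qed

\subsection{The constant $3/4$}

The next example is obtained by adding a diagonal term to the blocks used in \cite[Sec.~6.3]{AM1} and \cite[Sec.~6.5]{MS}.

\begin{example}\label{ex:34}
Let $\mu_j=j$. Let $\omega_j^2=1/4$ if $j\in\{2^k,2^k+1\}$ for some $k\geq2$, and $\omega_j=0$ otherwise. At a large $n$, all pairs except the nearest one contribute $o(1)$ to $\cG(n)$, and similarly for $U$. It follows that $\gamma=\frac14+\frac12=\frac34$ and $\theta=1$. On the span of $\psi_{2^k}$ and $\psi_{2^k+1}$, let the perturbation and $T$ be
\[
\frac14\begin{pmatrix}1&s_k\\-s_k&-1\end{pmatrix}
\qquad\text{and}\qquad
\Big(2^k+\frac12\Big)I+\frac14\begin{pmatrix}-1&s_k\\-s_k&1\end{pmatrix},
\]
where $s_k=(1-k^{-2})^{1/2}$. All other entries of the perturbation are zero, so $\|v\|_\omega=1$. The eigenvalues $2^k+\frac12\pm\frac1{4k}$ of $T$ are simple, and their projections have norm $k$. Hence $T$ has no Schauder basis of root vectors.
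\end{example}

\subsection{Proof of Theorem~\ref{thm:par}(ii)}

We couple a discrete Volterra perturbation on the odd indices with an unperturbed operator on the even ones.

By monotonicity, the failure of \eqref{growth} gives $\sum_m\phi(\cN(2^m))<\infty$. Hence $m\,\phi(\cN(2^m))\to0$, and so $m^{-1}\log\cN(2^m)\to\infty$. The non-decreasing integers $N_m=\max\{16,\lfloor\cN(2^m)^{1/2}\rfloor\}$, $m\geq0$, also satisfy $\sum_m\phi(N_m)<\infty$. Let $\mu_1<\mu_2<\dots$ enumerate the numbers
\[
2^m(1+p/N_m),\qquad m\geq1,\quad p=0,\dots,N_m-1.
\]
For $2^m\leq t<2^{m+1}$ and large $m$, we have $N(t)\leq mN_m\leq\cN(t)$.

Put $\mu_{-1}=0$ and $\mu_0=1$. For $\mu_j\in[2^m,2^{m+1})$, $m\geq1$, define
\[
\eta_j=2\phi(N_{m-1}),\qquad\omega_j^2=\eta_j(\mu_{j+1}-\mu_{j-2}).
\]
The sequence $\eta_j$ is non-increasing and lies in $(0,1)$. The eigenvalues in $[2^m,2^{m+1})$ contribute at most $12\phi(N_{m-1})$ to the sum in \eqref{om.l1}, so that condition holds. Let
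\[
v(\psi_j,\psi_k)=
\begin{cases}
\omega_j\omega_k,&\text{if $k$ is odd, and $j$ is even or $j<k$},\\
0,&\text{otherwise}.
\end{cases}
\]
In coordinates, the equation $(z-T)g=f$ reads
\begin{equation}\label{system}
\begin{aligned}
(z-\mu_k)g_k&=f_k,&&k\text{ even},\\
(z-\mu_k)g_k&=f_k+\omega_k\Big(\sum_{j\text{ even}}\omega_jg_j+\sum_{l<k,\ l\text{ odd}}\omega_lg_l\Big),&&k\text{ odd}.
\end{aligned}
\end{equation}
We solve it first for the even coordinates and then successively for the odd ones. This shows that $T$, whose resolvent is compact, has no spectrum outside $\sigma(A)$. It also shows that every coordinate of $(z-T)^{-1}f$ has at most simple poles, that $\langle(z-T)^{-1}\psi_n,\psi_n\rangle=(z-\mu_n)^{-1}$, and that an eigenvector for $\mu_n$ is determined by its $n$-th coordinate. Thus $\sigma(T)=\sigma(A)$ and all eigenvalues are algebraically simple. For even $j$ and odd $k$, \eqref{system} gives
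\begin{equation}\label{entry}
\langle(z-T)^{-1}\psi_j,\psi_k\rangle=\frac{\omega_j\omega_k}{(z-\mu_j)(z-\mu_k)}\prod_{l<k,\ l\text{ odd}}\Big(1+\frac{\omega_l^2}{z-\mu_l}\Big).
\end{equation}

Let $\Sigma\subset\sigma(T)$ be any finite set, let $P_\Sigma$ be its Riesz projection, and let $n$ be the first index with $\mu_n\notin\Sigma$. Suppose that $\mu_n\in[2^m,2^{m+1})$ with $m\geq2$. We use \eqref{entry} with $\{j,k\}=\{n-1,n\}$. The residues of this rational function add up to zero, and all its poles except $\mu_n$ belong to $\Sigma$. Hence
\[
\|P_\Sigma\|\geq|\langle P_\Sigma\psi_j,\psi_k\rangle|=\frac{\omega_{n-1}\omega_n}{\mu_n-\mu_{n-1}}\prod_{l\leq n-2,\ l\text{ odd}}\Big(1+\frac{\omega_l^2}{\mu_n-\mu_l}\Big).
\]
The first factor is at least $\eta_n$. By Bernoulli's inequality,
\[
1+\frac{\omega_l^2}{\mu_n-\mu_l}\geq1+\eta_n\frac{\mu_l-\mu_{l-2}}{\mu_n-\mu_l}\geq\Big(\frac{\mu_n-\mu_{l-2}}{\mu_n-\mu_l}\Big)^{\eta_n}.
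\]
The product of these lower bounds telescopes. Since $\mu_n-\mu_{n-3}\leq3\cdot2^m/N_{m-1}$, we obtain
\begin{equation}\label{blow}
\|P_\Sigma\|\geq\eta_n\Big(\frac{\mu_n}{\mu_n-\mu_{n-3}}\Big)^{\eta_n}\geq\frac{\eta_n}3N_{m-1}^{\eta_n}=\frac23\log N_{m-1}\,\log\log N_{m-1}.
\end{equation}

Suppose that $T$ had a basis with parentheses of root vectors, in any order and with any grouping. As the eigenvalues are simple, its partial sum operators would be projections $P_\Sigma$, with finite sets $\Sigma$ increasing to $\sigma(T)$. They would be uniformly bounded by the Banach--Steinhaus theorem. This contradicts \eqref{blow}, since $m\to\infty$ as $\Sigma$ exhausts the spectrum. \qed

\begin{thebibliography}{MSh17}

\bibitem[AM12a]{AM1} J.~Adduci and B.~Mityagin, Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis, \emph{Cent. Eur. J. Math.} 10 (2012), 569--589.

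\bibitem[AM12b]{AM2} J.~Adduci and B.~Mityagin, Root system of a perturbation of a selfadjoint operator with discrete spectrum, \emph{Integral Equations Operator Theory} 73 (2012), 153--175.

\bibitem[Agr94]{Agr} M.~S.~Agranovich, On series with respect to root vectors of operators associated with forms having symmetric principal part, \emph{Funct. Anal. Appl.} 28 (1994), 151--167.

\bibitem[GK69]{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem[GK70]{GK2} I.~C.~Gohberg and M.~G.~Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.

\bibitem[Kat66]{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem[Mar88]{Markus} A.~S.~Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}, Amer. Math. Soc., 1988.

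\bibitem[MS16]{MS16} B.~Mityagin and P.~Siegl, Root system of singular perturbations of the harmonic oscillator type operators, \emph{Lett. Math. Phys.} 106 (2016), 147--167.

\bibitem[MS19]{MS19} B.~Mityagin and P.~Siegl, Local form-subordination condition and Riesz basisness of root systems, \emph{J. Anal. Math.} 139 (2019), 83--119.

\bibitem[MS25]{MS} B.~Mityagin and P.~Siegl, Local form subordination without a power decay and a criterion of Riesz basesness, arXiv, November 2024; version of March 17, 2025.

\bibitem[MS26]{MS26} B.~Mityagin and P.~Siegl, Riesz property in the case of multiple eigenvalues, arXiv:2605.04659, 2026.

\bibitem[MSh17]{MoSh} A.~K.~Motovilov and A.~A.~Shkalikov, Unconditional bases of subspaces related to non-self-adjoint perturbations of self-adjoint operators, \emph{Eurasian Math. J.} 8 (2017); arXiv:1701.06296.

\bibitem[Shk10]{Sh10} A.~A.~Shkalikov, On the basis property of root vectors of a perturbed self-adjoint operator, \emph{Tr. Mat. Inst. Steklova} 269 (2010), 290--303.

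\bibitem[Shk16]{Sh16} A.~A.~Shkalikov, Perturbations of self-adjoint and normal operators with discrete spectrum, \emph{Russian Math. Surveys} 71 (2016), 907--964.

\bibitem[Ste70]{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem[Tol14]{Tolsa} X.~Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
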